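\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[A universal bound for every Neumann--Poincar\'e eigenvalue]
{A universal isoperimetric bound for\\ every Neumann--Poincar\'e eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

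\begin{document}

\begin{abstract}
Let $\lambda_1^+(\Omega)\ge\lambda_2^+(\Omega)\ge\cdots$ be the positive Neumann--Poincar\'e eigenvalues, other than $1/2$, of a bounded connected $C^{1,\alpha}$ domain $\Omega\subset\R^d$, $d\ge3$. We prove
$$
   \lambda_n^+(\Omega)\ge c_d\,n^{-1/(d-1)}\qquad\text{for every }n\ge1,
$$
with $c_d>0$ depending on the dimension alone. The exponent is that of the ball. Thus the ball, which is known to minimise $\lambda_1^+$ and all leading partial sums, minimises each individual eigenvalue up to a dimensional factor. The partial sums give only the order $n^{-1/(d-2)}$. In $\R^3$ we show that the factor cannot be removed, even asymptotically and even at the first index of each spherical cluster: corrugated spheres have $\lambda_{k^2}^+\le(1-c)/(4k+2)$ for infinitely many $k$. The lower bound uses charges placed on tangent planes, at points found by sliding barriers against the domain.
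\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the adjoint Neumann--Poincar\'e operator $K^*$ measure the imbalance between the exterior and interior Dirichlet energies of single-layer potentials \cite{KPS}. They also determine the quasistatic plasmon resonances of a body \cite{Grieser}. Since they do not change under similarities, it makes sense to ask for bounds that hold for all domains, with no normalisation of size or shape.

We normalise $K^*$ so that its distinguished eigenvalue is $1/2$, and write $\lambda_n^+(\Omega)$ for its upper min--max values on the mean-zero energy space. On a ball $B\subset\R^d$, $d\ge3$, the harmonics of degree $\ell\ge1$ have eigenvalue $(d-2)/(2(2\ell+d-2))$. Hence $\lambda_n^+(B)$ is comparable to $n^{-1/(d-1)}$. Colbrook and Sadeghi \cite{CS} proved
\begin{equation}\label{eq:CS}
   \sum_{j=1}^d\lambda_j^+(\Omega)\ge\frac{d-2}2,
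   \qquad
   \lambda_1^+(\Omega)\ge\lambda_1^+(B)=\frac{d-2}{2d},
\end{equation}
with equality in the second bound only for balls. This settled the $1/6$-conjecture of Miyanishi and Suzuki \cite{MS}. Ando, Kang, Miyanishi and Putinar \cite[Chapter~7]{AKMP} extended the first bound to all leading partial sums, which the ball again minimises.

The second bound in \eqref{eq:CS} is harder to extend, because a few large eigenvalues may carry a partial sum. The sum of the first $N$ eigenvalues is at least $cN^{(d-2)/(d-1)}$, and each term is at most $1/2$. For a single eigenvalue this yields only $\lambda_n^+(\Omega)\ge c\,n^{-1/(d-2)}$. In $\R^3$ that is $c/n$, whereas the ball has $\lambda_n^+\sim1/(4\sqrt n)$. On a fixed smooth domain the correct order follows from the Weyl law \cite{Miyanishi,MR}, whose positive coefficient is smallest for the ball \cite[Chapter~8]{AKMP}. However, the index at which the asymptotics take effect depends on the domain. Our main result gives the correct order for all domains and all indices at once.

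\begin{theorem}[Main theorem]\label{thm:main}
For every $d\ge3$ there is $c_d>0$ with the following property. If $\Omega\subset\R^d$ is a bounded connected domain with boundary of class $C^{1,\alpha}$ for some $0<\alpha<1$, then
\begin{equation}\label{eq:main}
   \lambda_n^+(\Omega)\ge c_d\,n^{-1/(d-1)}\qquad(n\ge1).
\end{equation}
Equivalently, $\inf_\Omega\lambda_n^+(\Omega)$ is comparable to $\lambda_n^+(B)$, uniformly in $n$.
\end{theorem}

No bound on the curvature, the Lipschitz character or the topology is involved. In this respect \eqref{eq:main} is an analogue of Korevaar's theorem on Laplace eigenvalues \cite{Korevaar}.

One would like to have $\lambda_n^+(\Omega)\ge\lambda_n^+(B)$. Deforming a sphere splits each cluster while preserving its sum to first order \cite{AKMU}, so the natural indices to consider are the first ones of the clusters. In $\R^3$ the resulting statement is $\lambda_{k^2}^+(\Omega)\ge1/(4k+2)$. It holds for $k=1$ by \eqref{eq:CS}, and it is consistent with the partial sums and with the Weyl law. Nevertheless it fails, by a fixed factor.

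\begin{theorem}\label{thm:failure}
There are $c_0>0$ and, for infinitely many $k$, smooth star-shaped domains $\Omega_k\subset\R^3$, converging to the unit ball in $C^1$, such that
$$
   \lambda_{k^2}^+(\Omega_k)\le\frac{1-c_0}{4k+2}=(1-c_0)\lambda_{k^2}^+(B).
$$
\end{theorem}

The proof of Theorem~\ref{thm:main} runs as follows. Fix a small $\lambda>0$. At each boundary point we take the first scale at which $\Omega$ departs from its tangent plane by the relative amount $\lambda$, in an $L^1$ sense modelled on Jones's flatness numbers \cite{Jones}. If a large exterior ball touches at that point, a charge on the plane has Rayleigh quotient at least $c\lambda$ (Section~\ref{sec:trial}). The Gauss map of the convex hull suggests that there are $\lambda^{1-d}$ such charges. The difficulty is that a nearby sharp ridge makes them interact strongly. Section~\ref{sec:count} shows that such a ridge creates many more usable points than it spoils, so in a maximal family most points are unspoiled. That section uses Hopf's barrier and the sliding method behind the Alexandrov--Bakelman--Pucci estimate \cite{CC,Savin}. A Hilbert--Schmidt estimate then completes the proof in Section~\ref{sec:spectral}.

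Theorem~\ref{thm:failure} is proved in Section~\ref{sec:failure}, using a corrugation that couples modes of nearly equal eigenvalue. The mechanism is that of the Peierls instability \cite{Peierls}; see \cite{FGL} for periodic potentials in the related Lieb--Thirring problem.

\section{Layer potentials and a variational criterion}\label{sec:energy}

Until Section~\ref{sec:failure}, $\Omega$ is as in Theorem~\ref{thm:main} and $m=d-1\ge2$. We write $z=(z',z_d)$, and $\Gamma$ is the fundamental solution of $\Delta$. The constants $c,C>0$ never depend on $\Omega$ or $\lambda$.

Let $\cE$ be the completion of $C_c^\infty(\R^d)$ for the inner product $\ip uv=\int\nabla u\cdot\nabla v$, with norm $\norm\cdot$. Set
$$
   Q(u,v):=\int_{\R^d}\Bigl(\frac12-\chi_\Omega\Bigr)\nabla u\cdot\nabla v,
   \qquad Q(u):=Q(u,u).
$$
The single-layer operator maps the energy space $H^{-1/2}(\partial\Omega)$ isometrically onto the space $\mathcal S\subset\cE$ of functions harmonic off $\partial\Omega$. It carries the form of $K^*$ to $Q$ \cite{KPS}. The upper min--max values of $Q$ on $\mathcal S$ are therefore $\frac12,\lambda_1^+,\lambda_2^+,\dots$; see \cite[Section~2]{CS}. Let $\cZ\subset\cE$ consist of the functions vanishing in $\Omega$, and let $\Pi$ be the orthogonal projection onto $\cZ$. The next lemma permits charges that do not lie on $\partial\Omega$.

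\begin{lemma}\label{lem:criterion}
Let $t>0$. If $Q(u)-\frac12\norm{\Pi u}^2\ge t\norm u^2$ on a subspace of $\cE$ of dimension $n+1$, then $\lambda_n^+(\Omega)\ge t$.
\end{lemma}

\begin{proof}
Write $u=s+\Pi u+w$ with $s\in\mathcal S$ and $w\in H_0^1(\Omega)$. The three terms are orthogonal for the Dirichlet integral over $\Omega$ and for the one over its complement. Hence
$$
   Q(u)-\tfrac12\norm{\Pi u}^2=Q(s)-\tfrac12\norm w^2\le Q(s).
$$
On the given subspace, $u\mapsto s$ is thus injective and $Q(s)\ge t\norm s^2$.
\end{proof}

\section{Trial potentials on tangent planes}\label{sec:trial}

For $x\in\partial\Omega$, let $\nu_x$ be the outward unit normal, $\Sigma_x=x+\nu_x^\perp$ the tangent plane, and $H_x=\{z:\nu_x\cdot(z-x)<0\}$. Define
$$
   g_x(y):=\inf\{|t|:y+t\nu_x\in\Omega\}\in[0,\infty]\quad(y\in\Sigma_x),
   \qquad
   \theta_x(r):=r^{-d}\int_{\Sigma_x\cap B(x,r)}\min(g_x,r).
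$$
The function $\theta_x$ is continuous. It tends to $0$ as $r\to0$, uniformly in $x$, since $\partial\Omega$ is $C^1$. It tends to the volume of the unit ball of $\R^m$ as $r\to\infty$, since $\Omega$ is bounded. For small $\lambda>0$ we may therefore put
$$
   r_x:=\min\{r>0:\theta_x(r)=\lambda\},
$$
and $\inf_xr_x>0$. The gap
$$
   G_x:=\{y-t\nu_x:\ y\in\Sigma_x\cap B(x,r_x),\ 0<t<\min(g_x(y),r_x)\}
$$
has volume $\lambda r_x^d$ and lies in $(H_x\setminus\Omega)\cap B(x,\sqrt2\,r_x)$. Fix $N=2d+6$.

\begin{proposition}[Trial potentials]\label{prop:trial}
There are $\lambda_0,c_1,C_1>0$, depending only on $d$, such that for $\lambda\le\lambda_0$ and $x\in\partial\Omega$ there exist $u_x\in\cE$ with $\norm{u_x}\le1$ and $\ell_x\ge0$ satisfying
\begin{align}
   Q(u_x,v)&=\int(\chi_{H_x}-\chi_\Omega)\nabla u_x\cdot\nabla v &&(v\in\cE),\label{eq:half}\\
   |\nabla u_x(z)|&\le C_1r_x^{-d/2}(1+|z-x|/r_x)^{-N} &&(z\notin\Sigma_x),\label{eq:decay}\\
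   \ip{u_x}v^2&\le2\ell_x\int_{B(x,2r_x)}|\nabla v|^2 &&(v\in\cZ),\label{eq:loss}\\
   \int_{G_x}|\nabla u_x|^2-\ell_x&\ge c_1\lambda.\label{eq:gain}
\end{align}
\end{proposition}

\begin{proof}
By a similarity we may take $x=0$, $\nu_x=e_d$ and $r_x=1$. We drop the subscript $x$. Let $D$ be the unit ball of $\R^m$. For $\phi\in C_c^\infty(D)$ put $f=\Delta^N\phi$ and
$$
   u_\phi(z)=-2\int_D\Gamma(z-(y,0))f(y)\dd y.
$$
The Fourier transform of $u_\phi$ in $z'$ is $|\eta|^{-1}e^{-|\eta||z_d|}\widehat f(\eta)$. So $\nabla u_\phi$ extends continuously to the closed lower half-space, with boundary value $(\cR f,f)$, where $\cR=\nabla|\nabla|^{-1}$. Green's formula gives
$$
   \int_H\nabla u_\phi\cdot\nabla v=\int_Df\,v(\cdot,0)=\tfrac12\ip{u_\phi}v,
$$
which is \eqref{eq:half}. Let $\Phi$ be the set of $\phi$ whose $C^{2N+d+1}$ norm is at most a small dimensional constant. For $\phi\in\Phi$ we have $\norm{u_\phi}\le1$. We also have \eqref{eq:decay}, by the Fourier formula when $|z|\le2$ and by moving $\Delta^N$ onto $\Gamma$ when $|z|>2$.

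\emph{The loss.} Put $\tau=\lambda^{1/(2d)}$, $D_1=D\cap\{g>\tau\}$, $D_0=D\setminus D_1$ and $Z=D\times(-1,1)$. Then $|D_1|\le\lambda/\tau$. Let $v\in\cZ$. For almost every $y\in D_0$, the function $v(y,\cdot)$ vanishes at one of the points $\pm g(y)$. Therefore
$$
   |v(y,0)|^2\le g(y)\int_{-1}^1|\partial_dv(y,t)|^2\dd t,
   \qquad
   \norm v_{L^2(D_0\times(-1,1))}\le C\norm{\nabla v}_{L^2(Z)}.
$$
As $|D_0|\ge|D|/2$, the Poincar\'e and trace inequalities bound the $L^{2m/(m-1)}(D)$ norm of $v(\cdot,0)$ by $C\norm{\nabla v}_{L^2(Z)}$. Applying Cauchy--Schwarz on $D_0$ and H\"older on $D_1$ proves \eqref{eq:loss} with
$$
   \ell(\phi)=2\Bigl[\Bigl(\int_{D_0}gf^2\Bigr)^{1/2}+C\norm f_\infty(\lambda/\tau)^{d/(2m)}\Bigr]^2.
$$
Note that $(\lambda/\tau)^{d/(2m)}=\lambda^{(2d-1)/(4d-4)}=o(\lambda^{1/2})$.

\emph{The gain.} Suppose that no $\lambda_0,c_1$ allow a choice of $\phi\in\Phi$ satisfying \eqref{eq:gain}. Then there is a sequence of normalised configurations with $\lambda\to0$ along which $\int_G|\nabla u_\phi|^2-\ell(\phi)\le o(\lambda)$ for every $\phi\in\Phi$. Along a subsequence, $\lambda^{-1}\chi_G\dd z$ converges weakly to a probability measure $\mu$ on $\overline D\times[-1,0]$, and $\lambda^{-1}g\chi_{D_0}\dd y$ converges to a measure $\gamma$ on $\overline D$. Since $\tau\to0$ and $\theta(\rho)<\lambda$ for $\rho<1$,
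$$
   \mu\ge\gamma\otimes\delta_0,\qquad \gamma(\{|y|<\rho\})\le\rho^d\quad(0<\rho<1).
$$
Passing to the limit and using homogeneity in $\phi$, we obtain
\begin{equation}\label{eq:limit}
   \int|\nabla u_\phi|^2\dd\mu\le2\int f^2\dd\gamma\qquad(\phi\in C_c^\infty(D)).
\end{equation}
In particular $\int(|\cR f|^2-|f|^2)\dd\gamma\le0$, and this extends to complex $\phi$.

Take $f=\sigma^{-2N}(-\Delta)^N(e^{i\sigma e\cdot y}\psi)$, with $|e|=1$ and $\psi\in C_c^\infty(D)$ real. We have
$$
   |\cR f|^2-|f|^2=-\frac1{2(2\pi)^{2m}}\iint\Bigl|\frac\eta{|\eta|}-\frac{\tilde\eta}{|\tilde\eta|}\Bigr|^2
   \widehat f(\eta)\overline{\widehat f(\tilde\eta)}\,e^{i(\eta-\tilde\eta)\cdot y}\dd\eta\dd\tilde\eta.
$$
For $\eta=\sigma e+\zeta$, the vector $\sigma(\eta/|\eta|-e)$ is bounded by $2|\zeta|$ and tends to $\zeta-(\zeta\cdot e)e$ as $\sigma\to\infty$. By dominated convergence,
$$
   \sigma^2(|\cR f|^2-|f|^2)\longrightarrow\tfrac12(\Delta-\partial_e^2)(\psi^2)
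   \quad\text{uniformly}.
$$
Summing over an orthonormal basis and using $m\ge2$ gives $\int\Delta(\psi^2)\dd\gamma\le0$. Letting $\psi^2$ run over translates of mollifiers, we see that $\gamma$ is superharmonic in $D$. Thus $\rho^{-m}\gamma(\{|y|<\rho\})$ is nonincreasing in $\rho$. It is also at most $\rho$, so $\gamma(D)=0$.

Now \eqref{eq:limit} gives a point $z\in\operatorname{supp}\mu$ at which $\nabla u_\phi(z)=0$ for all $\phi$. Hence $\Delta_y^N\nabla\Gamma(z-(y,0))=0$ whenever $y\in D$ and $(y,0)\ne z$. By analyticity the same holds for large $y$. There the horizontal part has as leading term a nonzero multiple of $\nabla\Delta^N|y|^{1-m}$. This does not vanish, because $\Delta|y|^{-j}=j(j+2-m)|y|^{-j-2}$ in $\R^m$. The contradiction proves \eqref{eq:gain}.
\end{proof}

\section{Exterior balls and a counting theorem}\label{sec:count}

Fix $\epsilon\in(0,1)$. In this section the constants may depend on $d$ and $\epsilon$, and $\lambda$ is small in terms of them. For $x\in\partial\Omega$ and $a\ge0$ put
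$$
   q_{x,a}(z):=\frac a2|z-x|^2-\nu_x\cdot(z-x).
$$
For $a>0$, the set $\{q_{x,a}<0\}$ is the ball of radius $1/a$ tangent to $\partial\Omega$ at $x$ from outside. Let $a_x\in[0,\infty]$ be the infimum of those $a$ for which $q_{x,a}\ge0$ on $\overline\Omega$. We call $x$ \emph{admissible} if $a_xr_x\le\epsilon\lambda$.

Let $R\ge8$ and $\Lambda\ge1$. An admissible point $x$ is \emph{$(R,\Lambda)$-undercut} if there are an open ball $B(w,\varrho)$ disjoint from $\Omega$ and a point $z^0\in B(w,\varrho)$ such that
\begin{equation}\label{eq:undercut}
\begin{gathered}
   \varrho\ge\frac{r_x}{\sqrt\Lambda\,\lambda},\qquad \nu_x\cdot(w-x)\ge\tfrac12|w-x|,\\
   |z^0-x|\le Rr_x,\qquad \nu_x\cdot(x-z^0)\ge\Lambda\lambda R^6r_x.
\end{gathered}
\end{equation}
Our aim is the following statement.

\begin{theorem}[Counting theorem]\label{thm:count}
There is $\Lambda=\Lambda(d,\epsilon)$ such that, for small $\lambda$, there is a set $X_0$ of at least $c\lambda^{1-d}$ admissible points with these properties. The balls $B(x,2r_x)$, $x\in X_0$, are disjoint; any two of the normals $\nu_x$ differ by at most $1/10$; and no point of $X_0$ is $(R,\Lambda)$-undercut for any $R\in\{8,16,32,\dots\}$.
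\end{theorem}

A finite set $Y$ of admissible points is an \emph{$(A,M)$-fan} if, for all distinct $y,\tilde y\in Y$,
$$
   a_{\tilde y}r_y\le A\lambda,\qquad|\nu_y-\nu_{\tilde y}|\le\tfrac1{10},\qquad
   |y-\tilde y|\le12r_y\ \Longrightarrow\ |\nu_y-\nu_{\tilde y}|\ge M\lambda.
$$
We first show that an undercut point produces two separated fans.

\begin{lemma}[Sliding lemma]\label{lem:slide}
There are $A,\Lambda_0\ge1$ with the following property. If $x$ is $(R,\Lambda)$-undercut, $\Lambda\ge\Lambda_0$ and $M\ge1$, then there are nonempty $(A,M)$-fans $Y_\pm\subset B(x,9Rr_x)$ with
$$
   \operatorname{dist}(Y_+,Y_-)\ge\frac{r_x}2,\qquad
   |Y_\pm|\ge c\Bigl(\frac{\Lambda R^4}M\Bigr)^m,\qquad
   r_y\le\frac{Ar_x}\Lambda\quad(y\in Y_\pm).
$$
The constant $c$ is independent of $R$, $\Lambda$ and $M$.
\end{lemma}

\begin{proof}
Normalise so that $x=0$, $\nu_x=e_d$ and $r:=r_x=1/R$. Put $\mu=\Lambda\lambda R^5$, $a=\epsilon\lambda R$ and $q=q_{0,a}$, so that $q\ge0$ on $\overline\Omega$. By \eqref{eq:undercut}, $|z^0|\le1$ and $z^0_d\le-\mu$. Hence $\mu\le1$. Also $|w|\ge\varrho\ge\sqrt\Lambda/\mu$.

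\emph{Step 1: a region where $q$ is large.} With $n=w/|w|$ and $\gamma=(|w|^2-\varrho^2)/(2|w|)\ge0$,
$$
   B(w,\varrho)=\{z:n\cdot z>\gamma+|z|^2/(2|w|)\}.
$$
Since this ball contains $z^0$ and $n_d\ge1/2$, we have $|n'|\ge\gamma+\mu/2$. Rotate so that $n'=|n'|e_1$. If $z\in\overline\Omega\cap B(0,9)$ and $z_1\ge2$, then, for large $\Lambda_0$,
$$
   n_dz_d\le\gamma+\frac{81\mu}{2\sqrt\Lambda}-2|n'|\le-\frac\mu2.
$$
Thus
\begin{equation}\label{eq:deep}
   q\ge\mu/2\quad\text{on }\overline\Omega\cap B(0,9)\cap\{z_1\ge2\}.
\end{equation}

\emph{Step 2: the barrier.} Fix a sign, write $\zeta=\pm z_2-r/4$, and set
$$
   \omega(z)=1-(\zeta-1)^2-(z_1-3\zeta)^2-\sum_{i=3}^dz_i^2,\qquad U=\{\omega>0\}.
$$
The ellipsoid $U$ lies in $B(0,9)\cap\{\pm z_2>r/4\}$. We shall find $Y_\pm$ inside it, which gives the asserted location and separation. The pair $(\partial_1\omega,\partial_2\omega)$ is an invertible linear function of $(z_1-3,\zeta-1)$, so its length is at least $c$ where $z_1\le2$.

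Since $\theta_0(r)=\lambda$, there is $z^*\in\Omega$ with $|(z^*)'\mp re_2/2|\le r/100$ and $|z_d^*|\le C\lambda r$. As $r\le1/8$, it satisfies $\omega(z^*)\ge r/4$ and $q(z^*)\le C\lambda r$.

Let $k$ be large; until it is fixed, constants are independent of $k$. Set
$$
   \delta=\mu k^{-2}e^{-k},\qquad\tau=\delta r/32,\qquad b=\delta(e^{k\omega}-1).
$$
On $U$ we have $b\le\mu/k^2$, $|\nabla b|\le C/k$ and $|D^2b|\le C\mu$. We choose $\Lambda_0$ after $k$, so large that $a\le\delta$ and that $\lambda/\delta$ is as small as needed. For $p\in e_d^\perp$ with $|p|\le1$, let $y=y(p)$ minimise
$$
   \Psi(z)=q(z)+\tau|z-p|^2-b(z)
$$
over $\overline\Omega$. On $\overline\Omega\setminus U$ we have $\Psi\ge0$, while $\Psi(z^*)\le C\lambda r+4\tau-\delta r/4<0$. So $y\in U$ and $q(y)<b(y)<\mu/2$. By \eqref{eq:deep}, $y_1<2$. Moreover $|\nabla\Psi(y)+e_d|\le C/k$. Hence $y\in\partial\Omega$, and
$$
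   \nabla\Psi(y)=-|\nabla\Psi(y)|\nu_y,\qquad\tfrac12\le|\nabla\Psi(y)|\le2,\qquad|\nu_y-e_d|\le C/k\le\tfrac1{20}.
$$

\emph{Step 3: the contact point is admissible.} Put $\beta=\delta ke^{k\omega(y)}\in[\delta k,\mu/k]$ and $s=\omega(z)-\omega(y)$. The Hessian of $\omega$ is a fixed matrix, and $a,\tau\le\beta$. Therefore the inequality $\Psi(z)\ge\Psi(y)$ yields
\begin{equation}\label{eq:contact}
   |\nabla\Psi(y)|\,\nu_y\cdot(z-y)\le C\beta|z-y|^2-\frac\beta k(e^{ks}-1-ks)\qquad(z\in\overline\Omega).
\end{equation}
In particular $a_y\le C\beta$. For large $k$, the projection of $\nabla\omega(y)$ on $\nu_y^\perp$ has length at least $c$; let $e$ be its direction. Let $0<\rho\le c$, and consider $z=y+v+t\nu_y$, where
$$
   v\perp\nu_y,\qquad|v|\le\rho,\qquad v\cdot e\ge\rho/2,\qquad|t|\le c\rho.
$$
If these constants are small enough, then $s\ge c\rho$, and so $e^{ks}-1-ks\ge ck^2\rho^2$. For large $k$, \eqref{eq:contact} shows that $z\in\Omega$ forces $t\le-ck\beta\rho^2$. Since $k\beta\le1$, it follows that $g_y(y+v)\ge ck\beta\rho^2$ for all these $v$. Hence $\theta_y(\rho)\ge ck\beta\rho$ for $\rho\le c$. As $\lambda/\delta$ is small, we conclude that
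$$
   r_y\le\frac{C\lambda}{k\beta},\qquad a_yr_y\le\frac{C\lambda}k.
$$
Now fix $k$ so large that $y$ is admissible and $r_y\le\lambda/\delta$. For a suitable $A$, any two contact points then satisfy $r_y\le Ar/\Lambda$ and $a_{\tilde y}r_y\le C\mu\lambda/\delta\le A\lambda$.

\emph{Step 4: varying $p$.} We have $-\nabla\Psi=F+2\tau p$, where $F(z)=e_d-(a+2\tau)z+\nabla b(z)$ is bounded and $C\mu$-Lipschitz on $U$. As $p_d=0$,
$$
   2\tau p=F_d(y)\,\nu_y'/(\nu_y)_d-F'(y),
$$
where the prime denotes the horizontal part. For $y=y(p)$ and $\tilde y=y(\tilde p)$ this gives
$$
   \tau|p-\tilde p|\le C|\nu_y-\nu_{\tilde y}|+C\mu|y-\tilde y|.
$$
If $|y-\tilde y|\le12r_y$, the last term is at most $C\lambda$. So a maximal $(C'M\lambda/\tau)$-separated set of parameters $p$, with $C'$ large, is mapped injectively onto an $(A,M)$-fan. Since $\tau/\lambda=c\Lambda R^4$, this fan has the stated cardinality.
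\end{proof}

The two-sided conclusion of Lemma~\ref{lem:slide} prevents one cluster of points from being counted at many scales. The next lemma makes this precise.

\begin{lemma}[Branching]\label{lem:tree}
Let $X\subset\R^d$ be finite, $T>0$ and $L\ge2$. Suppose that each ball in a finite family $B(y_i,s_i)$ contains two subsets of $X$, at distance at least $s_i/L$ from each other and with at least $T$ points each. If the balls $B(y_i,s_i/L)$ are disjoint, then the family has at most $CL^{2d+1}|X|/T$ members.
\end{lemma}

\begin{proof}
Averaging over translations of the dyadic grid, we may assume that at least half of the balls $B(y_i,s_i)$ lie in a dyadic cube of side at most $16ds_i$. We count only these. Call a dyadic cube heavy if it contains at least $T'=cT/L^d$ points of $X$.

For each $i$, consider the largest dyadic cubes of diameter less than $s_i/L$. If $c$ is small, each of the two subsets meets a heavy one, and these two heavy cubes are distinct. Their smallest common ancestor has two heavy children, meets $B(y_i,s_i)$, and has side between $cs_i/L$ and $Cs_i$.

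If $j$ cubes have two heavy children, there are at least $j$ disjoint heavy cubes, so $j\le|X|/T'$. A given cube arises from at most $C\log(2L)$ dyadic ranges of $s_i$. By disjointness, it arises from at most $CL^d$ balls in each range. Multiplying these bounds proves the lemma.
\end{proof}

We now fix a set $X$ of admissible points by the Vitali procedure. At each stage, consider the admissible $x$ for which $B(x,2r_x)$ misses the balls already chosen, and choose one whose radius is at most twice the infimum. The procedure stops because $\inf r_x>0$. The balls $B(x,2r_x)$, $x\in X$, are disjoint. For an admissible $y$, the first chosen ball that meets $B(y,2r_y)$ has $r_x\le2r_y$. Thus
\begin{equation}\label{eq:hit}
   X\cap B(y,6r_y)\ne\emptyset\quad\text{for every admissible }y.
\end{equation}

\begin{lemma}\label{lem:fan}
There is $M\ge1$ such that, for every $(A,M)$-fan $Y$, the set $\bigcup_{y\in Y}B(y,150r_y)$ contains at least $c|Y|$ points of $X$.
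\end{lemma}

\begin{proof}
Increase $\Lambda_0$ so that $\Lambda_0\ge\max(A^2,100A)$. Call $y\in Y$ crowded if some other $\tilde y\in Y$ satisfies $|y-\tilde y|\le12r_y$. The balls $B(y,6r_y)$ around uncrowded points are disjoint, so \eqref{eq:hit} takes care of those points.

For a crowded point, normalise $y=0$, $\nu_y=e_d$ and $r_y=1$. Put $\vartheta=|\nu_{\tilde y}-e_d|\in[M\lambda,1/10]$. Admissibility of $y$ gives $\tilde y_d\le72\lambda$. The ball $\{q_{\tilde y,A\lambda}<0\}$ misses $\Omega$. If $M>A$, it contains $z^0=\tilde y+(\nu_{\tilde y}-e_d)/\vartheta$, and $z^0_d\le72\lambda-\vartheta/2$. For large $M$ and small $\lambda$, the point $y$ is therefore $(16,\Lambda_0)$-undercut. By Lemma~\ref{lem:slide} and \eqref{eq:hit}, the ball $B(y,150r_y)$ contains two points of $X$ at distance at least $r_y/4$.

We claim that $|\tilde y|\ge1/4$. Suppose not, and rotate so that $\nu_{\tilde y}'=|\nu_{\tilde y}'|e_1$, where $|\nu_{\tilde y}'|\ge\vartheta/2$. If $z\in\Omega$, $|z'|\le1$, $|z_d|\le1$ and $z_1\ge1/2$, then $\nu_{\tilde y}\cdot(z-\tilde y)\le CA\lambda$. For large $M$ this implies $z_d\le-\vartheta/10$. Hence $\theta_y(1)\ge cM\lambda>\lambda$, a contradiction.

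It follows that the balls $B(y,r_y/8)$, $y\in Y$, are disjoint. To count the crowded points, apply Lemma~\ref{lem:tree} to $X\cap\bigcup_YB(y,150r_y)$, with $T=1$ and $L=1200$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take a maximal $M\lambda$-separated set of unit vectors $n$ in a spherical cap of diameter $1/10$. For each $n$, choose a point $y$ maximising $n\cdot z$ over $\overline\Omega$. Then $\nu_y=n$ and $a_y=0$, so these points form a fan. Lemma~\ref{lem:fan} gives $|X|\ge c\lambda^{-m}$.

Let $\Lambda\ge\max(\Lambda_0,1200A)$, and suppose that $x\in X$ is $(R,\Lambda)$-undercut. By Lemmas~\ref{lem:slide} and~\ref{lem:fan}, the ball $B(x,10Rr_x)$ contains two subsets of $X$ at distance at least $r_x/4$, each with at least $c(\Lambda R^4)^m$ points. Lemma~\ref{lem:tree}, with $L=40R$, bounds the number of such $x$ by
$$
   CR^{2d+1}(\Lambda R^4)^{-m}|X|=C\Lambda^{-m}R^{5-2d}|X|,
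$$
with $C$ independent of $\Lambda$ and $R$. Since $d\ge3$, we can fix $\Lambda$ so that the sum over dyadic $R$ is at most $|X|/2$. A fixed proportion of the remaining points have their normals in a single cap of diameter $1/10$. These form $X_0$.
\end{proof}

\section{The spectral inequality}\label{sec:spectral}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_0=\{x_1,\dots,x_J\}$ be given by Theorem~\ref{thm:count}; the value of $\epsilon$ is fixed below. We abbreviate the subscript $x_i$ to $i$, and put
$$
   O_i=\{q_{x_i,\epsilon\lambda/r_i}\ge0\}\supset\Omega\cup H_i,\qquad F_i=\chi_{O_i\setminus\Omega}\nabla u_i.
$$
By \eqref{eq:half},
\begin{equation}\label{eq:split}
   Q(u_i,u_j)=\int F_i\cdot F_j+W_{ij},\qquad
   W_{ij}=\int(\chi_{H_i}-\chi_{O_i\cap O_j})\nabla u_i\cdot\nabla u_j.
\end{equation}
The first identity shows that $W$ is symmetric. The Gram matrix of the $F_i$ contains the effect of all cavities and dents, and it is nonnegative.

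On $O_i\setminus H_i$ we have $0\le\nu_i\cdot(z-x_i)\le\epsilon\lambda|z-x_i|^2/(2r_i)$. Hence \eqref{eq:decay} gives $|W_{ii}|\le C_2\epsilon\lambda$, where $C_2$ depends only on $d$. Fix $\epsilon$ with $C_2\epsilon\le c_1/2$. From now on all constants depend only on $d$.

For $r_i\le r_j$ define
$$
   \kappa_{ij}=\kappa_{ji}=(r_i/r_j)^{d/2}(1+|x_i-x_j|/r_j)^{-d}.
$$
Since the balls $B(x_i,r_i)$ are disjoint,
\begin{equation}\label{eq:kappa}
   \sum_{i,j}\kappa_{ij}^2\le C\sum_jr_j^{-d}\int(1+|z-x_j|/r_j)^{-2d}\dd z\le CJ.
\end{equation}

We claim that $|W_{ij}|\le C\lambda\kappa_{ij}$ for $i\ne j$. By symmetry let $r_i\le r_j$, and write $\rho(z)=1+|z-x_i|/r_i$. For $0\le l\le N$, \eqref{eq:decay} and the triangle inequality give
\begin{equation}\label{eq:product}
   |\nabla u_i||\nabla u_j|\le C(r_ir_j)^{-d/2}(1+|x_i-x_j|/r_j)^{-l}\rho^{\,l-N}.
\end{equation}
If $|x_i-x_j|\ge r_j/(10\epsilon\lambda)$, the claim follows by integrating \eqref{eq:product} over $\R^d$ with $l=d+1$. Otherwise the ball $\R^d\setminus O_j$ satisfies the first two conditions in \eqref{eq:undercut} at $x_i$, because $|\nu_i-\nu_j|\le1/10$. As $x_i$ is not undercut for any dyadic $R\ge8$, the set $H_i\setminus O_j$ lies in
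$$
   \{z:|\nu_i\cdot(z-x_i)|\le C\lambda r_i\rho(z)^6\}.
$$
So does $O_i\setminus H_i$. The part of this set where $\rho\le R$ has volume at most $C\lambda R^{d+5}r_i^d$. Integrating \eqref{eq:product} over it with $l=d$, and using $N=2d+6$, proves the claim.

Next put $V_{ij}=\int_{G_i}F_i\cdot F_j$ for $i\ne j$. We have $|G_i|=\lambda r_i^d$, $G_i\subset B(x_i,\sqrt2\,r_i)$ and $|x_i-x_j|\ge2(r_i+r_j)$. Therefore, whichever radius is larger,
$$
   |V_{ij}|\le C\lambda(r_i/r_j)^{d/2}(r_j/|x_i-x_j|)^{d}\le C\lambda\kappa_{ij}.
$$

Let $u=\sum\xi_iu_i$. The sets $G_i$ are disjoint, and $F_i=\nabla u_i$ on $G_i$. So
$$
   \int\Bigl|\sum_j\xi_jF_j\Bigr|^2
   \ge\sum_i\xi_i^2\int_{G_i}|\nabla u_i|^2+2\sum_{i\ne j}\xi_i\xi_jV_{ij}.
$$
By \eqref{eq:loss} and disjointness of the balls $B(x_i,2r_i)$, we also have $\frac12\norm{\Pi u}^2\le\sum\ell_i\xi_i^2$. Together with \eqref{eq:gain} and \eqref{eq:split}, this gives
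$$
   Q(u)-\tfrac12\norm{\Pi u}^2\ge\xi^{\mathsf T}\mathbf M\xi,\qquad
   \mathbf M_{ii}=\frac{c_1\lambda}2,\quad\mathbf M_{ij}=W_{ij}+V_{ij}+V_{ji}\quad(i\ne j).
$$
Here $\Tr\mathbf M=c_1\lambda J/2$, and $\Tr\mathbf M^2\le C\lambda^2J$ by \eqref{eq:kappa}. The eigenvalues of $\mathbf M$ above $c_1\lambda/4$ have sum at least $c_1\lambda J/4$. By Cauchy--Schwarz there are at least $c_2J$ of them. The Gram matrix $(\ip{u_i}{u_j})$ has trace at most $J$, so at most $c_2J/2$ of its eigenvalues exceed $2/c_2$. Intersecting the corresponding spectral subspaces, we obtain a space of vectors $\xi$, of dimension at least $c_2J/2\ge c\lambda^{1-d}$, on which
$$
   Q(u)-\tfrac12\norm{\Pi u}^2\ge\frac{c_1\lambda}4|\xi|^2\ge\frac{c_1c_2\lambda}8\norm u^2.
$$
The first inequality shows that $\xi\mapsto u$ is injective on this space.

All of this holds for every $\lambda$ below a dimensional constant. Given $n\ge1$, take $\lambda=c'n^{-1/(d-1)}$, with $c'=c'(d)$ so small that the dimension is at least $2n$. Lemma~\ref{lem:criterion} now gives \eqref{eq:main}.
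\end{proof}

\section{Failure at the spherical constant}\label{sec:failure}

Let $d=3$. On $L^2(\Sph^2)$, let $\Pi_\ell$ be the projection onto harmonics of degree $\ell$, and set $\mathcal J=\sum(\ell+\frac12)\Pi_\ell$. We write $\fS_p$ for the Schatten classes.

Let $L$ be a large odd integer, and choose a real harmonic $Y$ of degree $L$ with $\norm Y_2=1$ and $\norm Y_8\le C$. This is possible because, by the addition theorem, a uniformly random normalised harmonic has $\mathbb E|Y(\theta)|^8\le C$ at each point. Bernstein's inequality $\norm{\nabla Y}_\infty\le L\norm Y_\infty$ shows that $|Y|\ge\frac12\norm Y_\infty$ on a cap of radius $1/(2L)$. Hence $\norm Y_\infty\le CL^{1/4}$. For $0<\varepsilon<1$ put
$$
   h=\varepsilon L^{-2}Y,\qquad\Omega_h=\{r\theta:\theta\in\Sph^2,\ 0\le r<e^{h(\theta)}\},
$$
so that $\eta:=\norm h_{C^1}\le CL^{-3/4}$. Regarding $Y$ as a multiplication operator, define
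$$
   T_0=L\mathcal J^{-1},\qquad
   V=L^{-1}\mathcal J^{-1/2}\bigl((L^2+L+1)Y-[\mathcal J,[\mathcal J,Y]]\bigr)\mathcal J^{-1/2}.
$$

\begin{lemma}[Linearisation]\label{lem:linear}
Let $\mu_0\ge\mu_1\ge\cdots\ge0$ be the upper min--max values of $T_0+\varepsilon V$. As $L\to\infty$, uniformly in $n$,
$$
   4L\lambda_n^+(\Omega_h)\le(1+o(1))\mu_n+o(1).
$$
\end{lemma}

\begin{proof}
In the coordinates $z=e^{s+h(\theta)}\theta$, the Dirichlet integral is
$$
   \iint e^{s+h}\bigl(U_s^2+|\nabla_\theta U-U_s\nabla h|^2\bigr)\dd s\dd\theta.
$$
Let $D_-(f)$ and $D_+(f)$ be its minima over $s<0$ and $s>0$, for the trace $f$ at $s=0$. The integrand is a relative $O(\eta)$ perturbation of the one for $h=0$. Thus, up to a relative error $O(\eta^2)$, we may expand it to first order and evaluate at the unperturbed minimiser. The latter solves $U_{ss}+U_s+\Delta_\theta U=0$. Integration by parts in $\theta$ turns the first-order term into the integral of $h\,\partial_s[e^s(|\nabla_\theta U|^2-U_s^2)]$. This gives Hadamard's formula (compare \cite{Grieser}),
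$$
   D_\pm(f)=\int f(\mathcal J\pm\tfrac12)f\mp\int h\bigl(|\nabla f|^2-((\mathcal J\pm\tfrac12)f)^2\bigr)+O(\eta^2)\int f\mathcal Jf.
$$
For harmonics $f,\tilde f$ of degrees $\ell,\tilde\ell$, Green's formula gives
$$
   2\int h\nabla f\cdot\nabla\tilde f=\bigl(\ell(\ell+1)+\tilde\ell(\tilde\ell+1)-L(L+1)\bigr)\int hf\tilde f.
$$
Consequently
\begin{align*}
   D_+-D_-&=\int f\bigl(I+(L^2+L+1)h-[\mathcal J,[\mathcal J,h]]\bigr)f+O(\eta^2)\int f\mathcal Jf,\\
   D_++D_-&=(2+O(\eta))\int f\mathcal Jf.
\end{align*}
The Rayleigh quotient of $K^*$ is $(D_+-D_-)/(2(D_++D_-))$, and $L\eta^2\to0$. The min--max principle finishes the proof.
\end{proof}

\begin{lemma}\label{lem:S3}
One has $\norm V_{\fS_3}\le CL^{2/3}$.
\end{lemma}

\begin{proof}
Let $Z=\mathcal J^{-1/2}Y\mathcal J^{-1/2}$. Since $\Pi_\ell Y\Pi_{\tilde\ell}=0$ for $|\ell-\tilde\ell|>L$, the function $e^{it\mathcal J}Ze^{-it\mathcal J}$ is a trigonometric polynomial of degree at most $L$. Bernstein's inequality therefore gives $\norm V_{\fS_3}\le CL\norm Z_{\fS_3}$. We use the Kato--Seiler--Simon inequality \cite[Chapter~4]{Simon} in its spherical form
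$$
   \norm{v\,\varphi(\mathcal J)}_{\fS_p}^p\le\norm v_p^p\sum_\ell(2\ell+1)|\varphi(\ell+\tfrac12)|^p\qquad(2\le p<\infty).
$$
It follows by interpolation from the addition theorem ($p=2$) and the trivial operator bound. Let $P=\sum_{\ell<L/2}\Pi_\ell$. Then $PZP=0$, and
\begin{align*}
   \norm{P^\perp ZP}_{\fS_3}&\le CL^{-1/2}\norm{Y\mathcal J^{-1/2}P}_{\fS_3}\le CL^{-1/2}L^{1/6},\\
   \norm{P^\perp ZP^\perp}_{\fS_3}&\le\norm{|Y|^{1/2}\mathcal J^{-1/2}P^\perp}_{\fS_6}^2\le CL^{-1/3}.
\end{align*}
Thus $\norm Z_{\fS_3}\le CL^{-1/3}$.
\end{proof}

Let $F$ vanish on $(-\infty,1]$ and satisfy $F'\in C_c^\infty(1,2)$. Write $E_\ell=L/(\ell+\frac12)$. Since $L$ is odd, $\Pi_\ell V\Pi_\ell=0$. Taylor's formula then reads
\begin{equation}\label{eq:taylor}
   \Tr F(T_0+\varepsilon V)=\Tr F(T_0)+\varepsilon^2S_L+O(\varepsilon^3L^2),
\end{equation}
where
$$
   S_L=\sum_{\ell<\tilde\ell}\frac{F'(E_\ell)-F'(E_{\tilde\ell})}{E_\ell-E_{\tilde\ell}}\norm{\Pi_\ell V\Pi_{\tilde\ell}}_{\fS_2}^2.
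$$
To justify the remainder, first truncate to finitely many degrees. The derivative of the trace is $\Tr(F'(T_0+\varepsilon V)V)$. Express $F'$ as a Fourier integral and apply Duhamel's formula twice. H\"older's inequality then bounds the third derivative by $C\norm V_{\fS_3}^3\int t^2|\widehat{F'}(t)|\dd t$, which is $O(L^2)$ by Lemma~\ref{lem:S3}. The truncations converge in norm and $F$ vanishes near $0$, so the estimate passes to the limit.

\begin{lemma}[A negative second variation]\label{lem:negative}
One can choose $F$ with $F'\ge0$ and $\int F'=1$ so that $\lim_{L\to\infty}L^{-2}S_L<0$.
\end{lemma}

\begin{proof}
Let $P_\ell$ be the Legendre polynomials. The addition theorem and the Funk--Hecke formula give
$$
   \norm{\Pi_\ell V\Pi_{\tilde\ell}}_{\fS_2}^2=\frac{(L^2+L+1-(\tilde\ell-\ell)^2)^2}{\pi L^2}\cdot\frac12\int_{-1}^1P_\ell P_{\tilde\ell}P_L.
$$
The integral vanishes unless $\ell+\tilde\ell+L=2g$ is even and $|\tilde\ell-\ell|\le L\le\ell+\tilde\ell$. In that case Adams's formula \cite{Adams} states that
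$$
   \frac12\int_{-1}^1P_\ell P_{\tilde\ell}P_L=\frac{A_{g-\ell}A_{g-\tilde\ell}A_{g-L}}{(2g+1)A_g},\qquad A_j=4^{-j}\binom{2j}j\sim(\pi j)^{-1/2}.
$$
Put $\sigma=(\ell+\tilde\ell+1)/L$ and $\delta=(\tilde\ell-\ell)/L$. These range over a lattice of spacing $2/L$ in each variable, and $E_\ell=2/(\sigma-\delta)$, $E_{\tilde\ell}=2/(\sigma+\delta)$. Only $\sigma\le3$ contributes to $S_L$. There the squared norm above is at most $C(\sigma-1)^{-1/2}$, and it converges to $2\pi^{-2}(1-\delta^2)^{3/2}(\sigma^2-1)^{-1/2}$. The divided difference of $F'$ is bounded. With $\psi(x)=F'(2/x)$, dominated convergence gives
\begin{align*}
   8\pi^2\lim_{L\to\infty}\frac{S_L}{L^2}
   &=\int_0^1\!\!\int_1^\infty\frac{\psi(\sigma-\delta)-\psi(\sigma+\delta)}\delta\,
   \frac{(1-\delta^2)^{3/2}(\sigma^2-\delta^2)}{\sqrt{\sigma^2-1}}\dd\sigma\dd\delta\\
   &=\int_1^2\psi(x)\Theta(x)\dd x,
\end{align*}
where
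$$
   \Theta(1+t)=\operatorname{p.v.}\!\int_{-t}^1\frac{G_t(\delta)}{\delta\sqrt{\delta+t}}\dd\delta,\qquad
   G_t(\delta)=\frac{(1-\delta^2)^{3/2}(1+t)(1+t+2\delta)}{\sqrt{2+t+\delta}}.
$$
The functions $G_t$ are uniformly Lipschitz for small $t$. The substitution $\delta+t=v^2$ shows that $\operatorname{p.v.}\int_{-t}^\infty\delta^{-1}(\delta+t)^{-1/2}\dd\delta=0$. Subtracting $G_t(0)$ in the numerator, we find
$$
   \sqrt2\lim_{t\downarrow0}\Theta(1+t)=-2+\int_0^1\bigl(\sqrt2\,G_0(\delta)-1\bigr)\delta^{-3/2}\dd\delta.
$$
On $[0,1]$ we have
$$
   (1-\delta^2)^{3/2}\le1-\tfrac32\delta^2+\tfrac12\delta^4,\qquad
   (1+2\delta)(1+\delta/2)^{-1/2}\le1+\tfrac74\delta.
$$
The right-hand side of the limit is therefore at most
$$
   -2+\frac72-1-\frac{21}{20}+\frac17+\frac7{36}=-\frac{67}{315}<0.
$$
It remains to take $\psi\ge0$ supported in a short interval to the right of $1$, and to normalise.
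\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Take $F$ from Lemma~\ref{lem:negative} and fix a small $\varepsilon>0$. By \eqref{eq:taylor}, for all large odd $L$,
$$
   \Tr F(T_0+\varepsilon V)\le\Tr F(T_0)-cL^2.
$$
Let $n_T(E)$ be the number of eigenvalues of $T$ above $E$. Then $\Tr F(T)=\int F'(E)n_T(E)\dd E$, and $n_{T_0}(E)=(L/E)^2+O(L)$ for $E\in(1,2)$. Hence there are $c_0\in(0,\frac12)$, independent of $L$, and $E=E(L)\in(1,2)$ such that
$$
   n_{T_0+\varepsilon V}(E)\le k^2,\qquad k:=\lceil(1-2c_0)L/E\rceil.
$$
Thus $\mu_{k^2}\le E$. Lemma~\ref{lem:linear} gives $(4k+2)\lambda_{k^2}^+(\Omega_h)\le1-2c_0+o(1)$. Since $k\to\infty$ and $\norm h_{C^1}\to0$ as $L\to\infty$, the theorem follows.
\end{proof}

\begin{remark}[Dimension and constants]
Theorem~\ref{thm:main} is false for $d=2$, since $\lambda_n^+=0$ on a disc. Two tangential directions were used both in Proposition~\ref{prop:trial} and in Lemma~\ref{lem:slide}. The constant $c_d$ comes from a compactness argument and is not explicit, so \eqref{eq:main} does not replace the sharp value in \eqref{eq:CS} for $n=1$. We have not determined the best constant. We also leave open whether the ball minimises the first eigenvalue of each cluster when $d\ge4$.
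\end{remark}

\end{document}
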